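\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\fR}{\mathfrak{R}}

\begin{document}

\title{A short proof of the solvability of Dirac type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the weighted $L^2$-existence theorem of Ji and Zhu for Dirac bundles over surfaces. The a priori estimate is obtained by applying $|a+b|^2\geq 4\langle a,b\rangle$ at each point and integrating once, so that no weighted Bochner identity is needed. For the half Dirac equation, the same proof gives their curvature integral criterion. In higher dimensions, a variant recovers their existence result with the same constants. On manifolds with cylindrical ends, we prove their solvability theorem without constructing a weight from eigenfunctions.
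\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be the Dirac operator of a Dirac bundle $\bS$ over a Riemannian manifold $M$. The classical way to solve
\begin{equation}
Du=f  \label{Dirac}
\end{equation}
goes back to Lichnerowicz. It requires positivity of the function $\lambda_{\bS}$, the lowest eigenvalue of the curvature term in the Bochner formula (see Section \ref{bundles}). Following H\"ormander's treatment of the $\bar\partial$-equation (\cite{H}), Ji and Zhu showed that a weight can supply the positivity which the curvature lacks. Their main result is the following.

\begin{theorem}[Theorem 1.1 of \cite{JZ}]
\label{main}
Let $\dim M=2$, and let $\varphi\in C^2(M,\mathbb{R})$ satisfy $\Delta\varphi+2\lambda_{\bS}\geq 0$. For every section $f$ of $\bS$ for which the right side below is finite, there is a section $u$ of $\bS$ with
\begin{equation}
Du=f\quad\text{and}\quad \int_M|u|^2e^{-\varphi}\leq\int_M\frac{|f|^2}{\Delta\varphi+2\lambda_{\bS}}\,e^{-\varphi}.  \label{main-est}
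\end{equation}
\end{theorem}

Here $M$ need not be compact, complete or orientable, and (\ref{Dirac}) is understood in the sense of distributions. Where the denominator vanishes, the quotient is read as $0$ if $f=0$ and as $+\infty$ otherwise.

The proof in \cite{JZ} has two parts. The first is a weighted Bochner computation. It passes from a section to a conjugated section and back, and carries the terms $|\nabla\varphi|^2|s|^2$ and $\langle\nabla\varphi\cdot s,D_\varphi^*s\rangle$ through four identities, where $D^*_\varphi$ is the weighted adjoint. These terms cancel at the end when $\dim M=2$. The second part uses the minimal and maximal extensions of $D$, an exhaustion of $M$, and a weak limit. Ji and Lin (\cite{JL}) later extended the first part by means of weighted twistor operators. The closest work to ours is that of Ren and Zhang (Sections 3.3 and 4 of \cite{RZ}) on Euclidean domains. They replace the second part by duality on test sections, as is customary in one complex variable (cf.\ \cite{Be}), and they deduce the estimate from a weighted identity which reformulates the first part.

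In this paper we dispense with the weighted computation. The conjugated Dirac operator on a surface is a sum of four terms. We group the derivative of the section in each direction with the derivative of the weight in the \emph{other} direction, and apply $|a+b|^2\geq4\langle a,b\rangle$ to the two groups. Neither of the terms mentioned above ever appears, and one integration gives the estimate (Proposition \ref{estimate}). This and the standard duality argument (Lemma \ref{duality}) make up the whole proof of Theorem \ref{main}. It quotes only the unweighted Bochner formula, integration by parts and the Riesz representation theorem.

The rest of the paper treats the companion existence results of \cite{JZ}. The version of Theorem \ref{main} in higher dimensions is Proposition \ref{higher}. For the half Dirac operators we obtain the solvability criterion in Corollary 1.2 of \cite{JZ}:

\begin{corollary}
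\label{half}
Let $M$ be a closed connected surface and let $\bS$ be $\mathbb{Z}_2$-graded. If $\int_M\lambda_{\bS^\mp}>0$, then $D^\pm u=f$ has a solution $u\in L^2(M,\bS^\pm)$ for every $f\in L^2(M,\bS^\mp)$.
\end{corollary}

On manifolds with cylindrical ends (Definition \ref{cyl-def}), some negative curvature is allowed on a compact set.

\begin{theorem}
\label{cyl-thm}
Let $(M,g)$ be a connected manifold with cylindrical ends, $\dim M\geq2$. Given a compact set $K\subset M$ and $\alpha>0$, there is $\beta>0$ such that the following hold for every Dirac bundle with $\lambda_{\bS}\geq\alpha$ on $M\setminus K$ and $\lambda_{\bS}\geq-\beta$ on $K$.
\begin{enumerate}
\item For all sufficiently small weights $\delta$, the map $D:W^{1,2}_\delta(M,\bS)\to L^2_\delta(M,\bS)$ is an isomorphism.
\item For $1<p<\infty$ and $f\in L^p(M,\bS)$, equation (\ref{Dirac}) has a solution with $\|u\|_{W^{1,p}}\leq C_p\|f\|_{L^p}$, where $C_p$ does not depend on $f$.
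\end{enumerate}
\end{theorem}

This was proved in \cite{JZ} for $\dim M\geq3$, by gluing the logarithm of a Dirichlet eigenfunction to linear functions on the ends and using the result as a weight. We instead invert $D$ without a weight, by a coercivity argument of the kind used in \cite{GL} and \cite{BC}, and treat the weight as a small perturbation.

\section{Weighted $L^2$-estimates}

\subsection{Dirac bundles and the Bochner formula\label{bundles}}

We follow the conventions of Chapter II of \cite{LM}. Let $(M,g)$ be a Riemannian manifold of dimension $n$ without boundary, and let $\Delta=\operatorname{div}\nabla$ on functions.

\begin{definition}
A \emph{Dirac bundle} over $M$ is a bundle $\bS$ of left $C\ell(M,g)$-modules, with a metric and a metric connection, such that unit vectors act by isometries and $\nabla(V\cdot s)=(\nabla V)\cdot s+V\cdot\nabla s$ for vector fields $V$ and sections $s$. Its \emph{Dirac operator} is $D=\sum_ie_i\cdot\nabla_i$, where $\{e_i\}$ is an orthonormal basis and $\nabla_i=\nabla_{e_i}$.
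\end{definition}

All inner products are real; for a Hermitian bundle we take the real part. Polarizing $|V\cdot s|^2=|V|^2|s|^2$ in $V$ gives
\begin{equation}
\langle e_i\cdot s,e_j\cdot s\rangle=0\quad\text{for } i\neq j.  \label{orth}
\end{equation}
The operator $D$ is formally self-adjoint, and $D(hs)=hDs+\nabla h\cdot s$ for functions $h$. If $R$ is the curvature of $\bS$, then
\[
\fR=\sum_{i<j}e_i\cdot e_j\cdot R_{e_i,e_j}
\]
is a symmetric endomorphism of $\bS$. Its smallest eigenvalue $\lambda_{\bS}$ is a continuous function on $M$. The Bochner formula $D^2=\nabla^*\nabla+\fR$ (Theorem II.8.2 of \cite{LM}) gives
\begin{equation}
\int_M\left(|Ds|^2-|\nabla s|^2\right)=\int_M\langle\fR s,s\rangle  \label{Bochner}
\end{equation}
for compactly supported $C^2$ sections $s$.

\subsection{The estimate and the existence theorem}

\begin{proposition}
\label{estimate}
Let $n=2$. For all $\varphi\in C^2(M,\mathbb{R})$ and $t\in C_c^\infty(M,\bS)$,
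\begin{equation}
\int_M|Dt|^2e^{\varphi}\geq\int_M\left(\Delta\varphi\,|t|^2+2\langle\fR t,t\rangle\right)e^{\varphi}.  \label{apriori}
\end{equation}
\end{proposition}

\begin{proof}
Put $s=e^{\varphi/2}t$ and $X=\frac12\nabla\varphi$. At a given point write $X=X_1e_1+X_2e_2$. Then $e^{\varphi/2}Dt=Ds-X\cdot s=a+b$, where
\[
a=e_1\cdot\nabla_1s-X_2\,e_2\cdot s,\qquad b=e_2\cdot\nabla_2s-X_1\,e_1\cdot s.
\]
Since $e_1$ and $e_2$ act by isometries, (\ref{orth}) gives
\[
\langle a,b\rangle=\langle e_1\cdot\nabla_1s,e_2\cdot\nabla_2s\rangle-X_1\langle\nabla_1s,s\rangle-X_2\langle s,\nabla_2s\rangle .
\]
Hence
\begin{equation}
|Dt|^2e^\varphi=|a+b|^2\geq4\langle a,b\rangle=2\left(|Ds|^2-|\nabla s|^2\right)-\langle\nabla\varphi,\nabla|s|^2\rangle .  \label{pointwise}
\end{equation}
By (\ref{Bochner}) and Green's formula, the integral of the right side is $\int_M\left(2\langle\fR s,s\rangle+\Delta\varphi\,|s|^2\right)$.
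\end{proof}

The next lemma is H\"ormander's duality argument, in the form used in \cite{Be} and \cite{RZ}. It holds in every dimension.

\begin{lemma}
\label{duality}
Let $\varphi$ and $W\geq0$ be continuous functions such that
\begin{equation}
\int_M|Dt|^2e^\varphi\geq\int_MW|t|^2e^\varphi\quad\text{for all }t\in C_c^\infty(M,\bS).  \label{hyp}
\end{equation}
If $I:=\int_M\frac{|f|^2}{W}e^{-\varphi}<\infty$, then $Du=f$ has a solution with $\int_M|u|^2e^{-\varphi}\leq I$.
\end{lemma}

\begin{proof}
Since $We^\varphi$ is locally bounded, $f$ is locally square integrable. By the Cauchy--Schwarz inequality and (\ref{hyp}),
\[
\left|\int_M\langle f,t\rangle\right|^2\leq I\int_MW|t|^2e^\varphi\leq I\,\|e^{\varphi/2}Dt\|_{L^2}^2 .
\]
So $e^{\varphi/2}Dt\mapsto\int_M\langle f,t\rangle$ is a well-defined linear functional of norm at most $\sqrt I$ on a subspace of $L^2(M,\bS)$. The Riesz theorem, applied in the closure of this subspace, represents it by a section $v$ with $\|v\|_{L^2}^2\leq I$. Then $u=e^{\varphi/2}v$ has the required bound, and $\int_M\langle u,Dt\rangle=\int_M\langle f,t\rangle$ for all $t$, which means $Du=f$.
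\end{proof}

\begin{proof}
(of Theorem \ref{main}). Since $\langle\fR t,t\rangle\geq\lambda_{\bS}|t|^2$, Proposition \ref{estimate} gives (\ref{hyp}) with $W=\Delta\varphi+2\lambda_{\bS}$. Apply Lemma \ref{duality}.
\end{proof}

\begin{remark}
For $\varphi=0$, (\ref{pointwise}) is the inequality $|Ds|^2\leq2|\nabla s|^2$ which underlies Friedrich's eigenvalue estimate (\cite{F}). In general the discarded square $|a-b|^2$ corresponds to the twistor remainder in the identities of \cite{JL} and \cite{RZ}. The grouping into $a$ and $b$ lets us discard it without first deriving those identities.
\end{remark}

In higher dimensions the parallelogram law takes the place of the grouping. It yields the general existence result of Section 2.2 of \cite{JZ}.

\begin{proposition}
\label{higher}
Let $n\geq2$, $\varepsilon>0$ and $\varphi\in C^2(M,\mathbb{R})$. Assume that
\[
W_\varepsilon:=\Delta\varphi-\left(1-\frac2n\right)\left(1+\frac1\varepsilon\right)|\nabla\varphi|^2+2\lambda_{\bS}\geq0 .
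\]
Whenever the right side below is finite, $Du=f$ has a solution with
\[
\int_M|u|^2e^{-\varphi}\leq\frac{2(n-1)+(n-2)\varepsilon}{n}\int_M\frac{|f|^2}{W_\varepsilon}\,e^{-\varphi}.
\]
\end{proposition}

\begin{proof}
With $s$ and $X$ as in the proof of Proposition \ref{estimate}, put
\[
A=Ds-X\cdot s=e^{\varphi/2}Dt,\qquad B=Ds+X\cdot s=\sum_ie_i\cdot(\nabla_is+X_is).
\]
The parallelogram law and the Cauchy--Schwarz inequality give
\begin{align*}
|A|^2+|B|^2&=2|Ds|^2+2|X|^2|s|^2,\\
\frac2n|B|^2\leq2\sum_i|\nabla_is+X_is|^2&=2|\nabla s|^2+2|X|^2|s|^2+\langle\nabla\varphi,\nabla|s|^2\rangle .
\end{align*}
Set $\theta=1-\frac2n\geq0$. Subtracting, we see that $|A|^2+\theta|B|^2$ is at least the right side of (\ref{pointwise}). Moreover $B=A+\nabla\varphi\cdot s$, so
\[
|B|^2\leq(1+\varepsilon)|A|^2+\left(1+\frac1\varepsilon\right)|\nabla\varphi|^2|s|^2 .
\]
Integrating as before, we obtain (\ref{hyp}) with $W=W_\varepsilon/(1+\theta(1+\varepsilon))$. The denominator is the constant in the statement, and Lemma \ref{duality} applies.
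\end{proof}

\section{The $\mathbb{Z}_2$-graded case}

A \emph{$\mathbb{Z}_2$-grading} is a parallel orthogonal splitting $\bS=\bS^+\oplus\bS^-$ whose summands are exchanged by tangent vectors. Then $D$ restricts to operators $D^\pm:\Gamma(\bS^\pm)\to\Gamma(\bS^\mp)$, which are formal adjoints of each other. The endomorphism $\fR$ preserves $\bS^\pm$, and we write $\lambda_{\bS^\pm}$ for its smallest eigenvalue there.

\begin{proposition}
\label{graded}
Theorem \ref{main} and Proposition \ref{higher} hold for the equation $D^\pm u=f$, with $\lambda_{\bS^\mp}$ in place of $\lambda_{\bS}$.
\end{proposition}

\begin{proof}
Use only test sections $t$ of $\bS^\mp$. For these, $\langle\fR t,t\rangle\geq\lambda_{\bS^\mp}|t|^2$. Also $Dt$ is a section of $\bS^\pm$, so the proof of Lemma \ref{duality} produces a section $u$ of $\bS^\pm$.
\end{proof}

As in \cite{JZ}, a Poisson equation provides the weight on a closed surface.

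\medskip

\begin{proof}
(of Corollary \ref{half}). Choose a smooth function $h\leq\lambda_{\bS^\mp}$ with mean value $\bar h>0$, and solve $\Delta\varphi=2(\bar h-h)$. Then $\varphi$ is bounded and $\Delta\varphi+2\lambda_{\bS^\mp}\geq2\bar h$. So Proposition \ref{graded} applies to every $f\in L^2(M,\bS^\mp)$.
\end{proof}

\section{Manifolds with cylindrical ends}

\begin{definition}
\label{cyl-def}
We say that $M$ has \emph{cylindrical ends} if it is obtained from a compact manifold by attaching, along its boundary, Riemannian products $E_\nu=[0,\infty)\times B_\nu$, $\nu=1,\dots,m$. Here $m\geq1$ and each $B_\nu$ is closed.
\end{definition}

Such a manifold is complete and has bounded geometry. Its balls satisfy $\operatorname{Vol}B(x,\rho)\leq C(1+\rho)$ uniformly in $x$, and therefore
\begin{equation}
\sup_{x\in M}\int_Me^{-c\,d(x,y)}\,dy<\infty\quad\text{for every }c>0.  \label{volume}
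\end{equation}
Let $W^{1,p}$ be the space of sections $s$ with $s,\nabla s\in L^p$. Fix smooth functions $\tau_\nu$ supported in $E_\nu$ and equal to the coordinate of $[0,\infty)$ far out on $E_\nu$. For $\delta\in\mathbb{R}^m$ put $\varphi_\delta=-\sum_\nu\delta_\nu\tau_\nu$. The norms of $s$ in $L^2_\delta$ and $W^{1,2}_\delta$ are those of $e^{-\varphi_\delta/2}s$ in $L^2$ and $W^{1,2}$.

Theorem \ref{cyl-thm} does not assume that $\bS$ is translation invariant on the ends. The following lemma makes the local $L^p$-estimates uniform all the same. It uses the standard splitting of $R$ into its Riemannian and twisting parts (cf.\ Section 3.3 of \cite{BGV}).

\begin{lemma}
\label{curv}
If the curvature $R^M$ of $M$ is bounded and $\lambda_{\bS}$ is bounded below, then the curvature $R$ of $\bS$ is bounded.
\end{lemma}

\begin{proof}
Write
\[
R_{e_i,e_j}=\frac14\sum_{k,l}\langle R^M_{e_i,e_j}e_k,e_l\rangle\,e_ke_l+F_{ij}.
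\]
Both $R_{e_i,e_j}$ and the sum have commutator $R^M_{e_i,e_j}V$ with a vector $V$, so $F_{ij}$ commutes with Clifford multiplication. Thus $e_ie_jF_{ij}$ anticommutes with $e_i$ and $e_j$, and commutes with the other $e_k$. The maps $T\mapsto e_kTe_k^{-1}$ are isometries for the Hilbert--Schmidt product. The identity and the $e_ie_jF_{ij}$ ($i<j$) lie in distinct joint eigenspaces of these maps, so they are mutually orthogonal. Hence $\mathfrak{F}=\sum_{i<j}e_ie_jF_{ij}$ satisfies
\[
\operatorname{tr}\mathfrak{F}=0,\qquad|\mathfrak{F}|^2=\sum_{i<j}|F_{ij}|^2 .
\]
As $\fR-\mathfrak{F}$ is bounded, so is $\operatorname{tr}\fR$. The eigenvalues of $\fR$ are bounded below, so they are also bounded above. Therefore $\mathfrak{F}$, the $F_{ij}$ and $R$ are bounded.
\end{proof}

\begin{proof}
(of Theorem \ref{cyl-thm}). \emph{Part 1.} Choose a connected, relatively compact, smooth open set $\Omega\supset K$. The open set $\Omega\setminus K$ is nonempty. The Poincar\'e inequality states that $\|h-\bar h\|_{L^2(\Omega)}\leq C\|\nabla h\|_{L^2(\Omega)}$, where $\bar h$ is the mean of $h$ over $\Omega\setminus K$. Apply it to $h=|s|$ for $s\in C_c^\infty(M,\bS)$, and use Kato's inequality $|\nabla|s||\leq|\nabla s|$. This gives
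\[
\int_K|s|^2\leq P\,Q(s),\qquad Q(s):=\int_M|\nabla s|^2+\alpha\int_{M\setminus K}|s|^2,
\]
with $P>0$ depending only on $(M,g)$, $K$ and $\alpha$. Take $\beta=\frac1{2P}$. By (\ref{Bochner}),
\begin{equation}
\|Ds\|_{L^2}^2\geq Q(s)-\beta\int_K|s|^2\geq\frac12Q(s)\geq c^2\|s\|_{W^{1,2}}^2  \label{coercive}
\end{equation}
for some $c>0$.

Since $M$ is complete, $C_c^\infty$ is dense in $W^{1,2}$, and $D$ is essentially self-adjoint on $C_c^\infty$ (Theorem II.5.7 of \cite{LM}). By (\ref{coercive}), its closure has domain $W^{1,2}$, trivial kernel and closed range. Being self-adjoint, it is an isomorphism $W^{1,2}\to L^2$. By the Neumann series, so is
\[
e^{-\varphi_\delta/2}De^{\varphi_\delta/2}=D+\tfrac12\nabla\varphi_\delta\,\cdot
\]
as soon as $\sup|\nabla\varphi_\delta|<2c$. This holds for all small $\delta$.

\emph{Part 2.} We combine exponential decay with local estimates (cf.\ Section 3.4 of \cite{Don}). By density and linearity, it suffices to prove $\|u\|_{W^{1,p}}\leq C\|f\|_{L^p}$ for $f\in C_c^\infty$ and $u=D^{-1}f\in W^{1,2}$. This $u$ is smooth by ellipticity.

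Fix $r>0$ with $3r$ less than the injectivity radius. On $B(x,2r)$ use normal coordinates, and trivialize $TM$ and $\bS$ by radial parallel transport. Clifford multiplication is constant in these frames, and the connection form of $\bS$ is bounded by a constant times $\sup|R|$, which is finite by Lemma \ref{curv}. So, uniformly in $x$, the operator $D$ is elliptic, its leading coefficients are bounded with all their derivatives, and its zeroth order term is bounded. The interior estimate for elliptic systems (\cite{ADN}) therefore gives
\begin{equation}
\|u\|_{W^{1,p}(B(x,r))}\leq C\left(\|f\|_{L^p(B(x,2r))}+\|u\|_{L^q(B(x,2r))}\right),\quad q=\min\{p,2\},  \label{local}
\end{equation}
with $C$ independent of $x$. (The usual statement has $q=p$. For $p>2$, one alternates it finitely many times with the Sobolev embedding on nested balls.)

Let $p\geq2$. We use Agmon's weight $w=e^{-c\,d(x,\cdot)/2}$ (cf.\ \cite{A}). It is bounded and $|\nabla w|\leq\frac c2w$, so $wu\in W^{1,2}$, and (\ref{coercive}) gives
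\[
c\|wu\|_{L^2}\leq\|D(wu)\|_{L^2}\leq\|wf\|_{L^2}+\frac c2\|wu\|_{L^2}.
\]
Hence $\|u\|_{L^2(B(x,2r))}\leq C\|wf\|_{L^2}$. By (\ref{volume}) and H\"older's inequality, $\|wf\|_{L^2}^p\leq C\int_Mw^2|f|^p$. So (\ref{local}) yields
\[
\|u\|_{W^{1,p}(B(x,r))}^p\leq C\int_Me^{-c\,d(x,y)}|f(y)|^p\,dy .
\]
Integrate over $x\in M$. Since the volumes of balls of radius $r$ are bounded below, Fubini's theorem and (\ref{volume}) give $\|u\|_{W^{1,p}}\leq C\|f\|_{L^p}$.

Let $1<p<2$, and let $p'>2$ be the conjugate exponent. For $t\in C_c^\infty$, the symmetry of $D^{-1}$ and the case just proved give
\[
\left|\int_M\langle u,t\rangle\right|=\left|\int_M\langle f,D^{-1}t\rangle\right|\leq C\|f\|_{L^p}\|t\|_{L^{p'}} .
\]
Thus $\|u\|_{L^p}\leq C\|f\|_{L^p}$. Integrating the $p$-th power of (\ref{local}) over $x$ completes the proof.
\end{proof}

\end{document}
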